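\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\title[The Moore bound for digraphs]
{An unbounded improvement of the Moore bound for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\aprod}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We prove that a digraph of maximum out-degree $d\ge2$ and diameter $k$
misses the Moore bound $1+d+\cdots+d^k$ by more than $\sqrt{k/\log k}$
vertices, once $k$ exceeds an absolute constant. Likewise, a
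$k$-geodetic digraph of minimum out-degree $d$ exceeds the bound by
more than this amount. In both problems the gap previously known for
general $d$ was two. The proof applies a norm comparison, resembling that behind the
excess theorems for graphs and spherical $2$-designs, to matrices that
are not normal.
\end{abstract}

\maketitle

\section{Introduction}

The degree/diameter problem for digraphs asks for the largest order of
a digraph with out-degrees at most $d$ and diameter at most $k$.
Miller--\v{S}ir\'a\v{n}~\cite{MSsurvey} survey its history. Counting
the walks from a vertex shows that the order is at most the
\emph{Moore bound}
\[
M(d,k)=1+d+\cdots+d^k,
\]
and the shortfall is called the \emph{defect}. There is a companion
problem. A digraph is \emph{$k$-geodetic} if for all vertices $x,y$,
equal or not, there is at most one walk of length at most $k$ from $x$
to $y$. If all its out-degrees are at least $d$, then its order is at
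least $M(d,k)$, and the surplus is called the \emph{excess}. In this
paper we show that the least possible defect and the least possible
excess tend to infinity with $k$, uniformly in $d\ge2$.

Let us review what is known.
Plesn\'{\i}k--Zn\'am~\cite{PZ} and Bridges--Toueg~\cite{BT} proved that
the Moore bound is never attained for $d,k\ge2$. Defect one occurs for
$k=2$, in the line digraphs of complete digraphs. For $k\ge3$,
Conde--Gimbert--Gonz\'alez--Miller--Miret~\cite{CGGMM} reduced the
nonexistence of digraphs of defect one to a conjecture on cyclotomic
polynomials, which Kaur--Kumar~\cite{KK} recently proved. Excess one
was ruled out by Filipovski--Messegu\'e--Miret--Tuite~\cite{FMMT}, who
name excess two as the next question. Together these works give the
following.

\begin{thm}[\cite{BT,FMMT,KK,PZ}]
\label{thm:known}
If $d\ge2$ and $k\ge3$, then the defect and the excess are always at
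least $2$.
\end{thm}

For $d=2$ and $k\ge3$ the value two has also been excluded, by
Miller--\v{S}ir\'a\v{n}~\cite{MS2} for the defect and by
Tuite~\cite{T1,T2} for the excess. To our knowledge, neither quantity
was known to be unbounded. This is the directed form of a question of
Bermond--Bollob\'as~\cite{BB}, who asked whether the largest graphs of
given degree and diameter can be arbitrarily far from the Moore bound.
For undirected graphs of girth seven, an unbounded improvement of the
Moore bound was recently obtained by Garbe~\cite{Garbe}.

Our approach has a parallel in Kurihara's excess theorem for spherical
$2$-designs~\cite{Kurihara}, which is dual to the spectral excess
theorem of Fiol--Garriga~\cite{FG} as proved by
Fiol--Gago--Garriga~\cite{FGG}. There one takes the orthogonal
polynomials of a discrete measure attached to the configuration. A
matrix identity prescribes the values of their sum $H$, and a
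comparison of norms turns this into an inequality for the excess (in a
different sense of that word). We take the counting measure on the
nonzero, nontrivial eigenvalues of a digraph. The monomials
$1,t,\ldots,t^k$ are then almost orthonormal, so their sum $H$ has
squared norm about $k+1$. On the other hand, the values of $H$ at the
eigenvalues are bounded by the defect or excess.

The obstacle is that the adjacency matrix need not be normal, so traces
give the means of harmonic polynomials only. We therefore replace
$|H|^2$ by the harmonic polynomial that agrees with it on the unit
circle, and control the difference by an integrality argument. Two
classical devices enter here: the use of Fej\'er kernels for power
sums (cf.~Montgomery~\cite[Chapter~5]{Montgomery}), and the fact that
a nonzero algebraic integer with no conjugate far outside the unit
circle has few conjugates far inside it (cf.~Bilu~\cite{Bilu}). The
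proof is self-contained. It does not use Theorem~\ref{thm:known}, and
it makes no assumption on the in-degrees.

Section~\ref{sec:digraphs} extracts the spectral information that we
need. In Section~\ref{sec:form} we introduce a bilinear form on
polynomials and bound the squared norm of $H$ from below.
Section~\ref{sec:main} contains the main theorem and its proof.

\section{Digraphs close to the Moore bound}
\label{sec:digraphs}

Throughout, $d\ge2$ and $k\ge1$ are integers, and $\log$ is the natural
logarithm. Digraphs are finite and nonempty, and may have loops and
multiple arcs. Let $\Gamma$ be a digraph of order $n$ with vertex set
$X$ and adjacency matrix $A$. We write $J$ for the all-one matrix and
$\one$ for the all-one column vector. Put
\[
K=k+1,\qquad H_m(t)=1+t+\cdots+t^{m-1}\quad(m\ge1),\qquad H=H_K .
\]
Thus $H(A)_{x,y}$ counts the walks of length at most $k$ from $x$ to
$y$. We call $\Gamma$ \emph{$d$-out-regular} if $A\one=d\one$. The
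following notion lets us treat the defect and the excess together.

\begin{df}[Deviation]
The \emph{deviation} of a $d$-out-regular digraph, with respect to $k$,
is
\[
\max_{x\in X}\sum_{y\in X}\bigl|(H(A)-J)_{x,y}\bigr| .
\]
\end{df}

\begin{lem}
\label{lem:regular}
Suppose $\Gamma$ has defect $\varepsilon$ or excess $\varepsilon$ with
respect to $(d,k)$, where $\varepsilon<M(d,k-1)$. Then $\Gamma$ is
$d$-out-regular and has deviation $\varepsilon$.
\end{lem}

\begin{proof}
In the case of the defect, a vertex of out-degree less than $d$ would
give
\[
n\le 1+(d-1)M(d,k-1)=M(d,k)-M(d,k-1).
\]
In the case of the excess, a vertex of out-degree greater than $d$
would give
\[
n\ge 1+(d+1)M(d,k-1)=M(d,k)+M(d,k-1).
\]
Hence $\Gamma$ is $d$-out-regular, and each row of $H(A)-J$ has sum
$M(d,k)-n$. The entries of this matrix are all nonnegative in the first
case and all nonpositive in the second.
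\end{proof}

For an integer $\delta\ge1$ we put
\begin{equation}
\label{eq:bs}
b=2\delta+1,\qquad s=\lfloor\log_2(\delta+1)\rfloor,\qquad g=k-s .
\end{equation}
In all the remaining lemmas, $\Gamma$ is a $d$-out-regular digraph of
deviation at most $\delta$, and we suppose that
\begin{equation}
\label{eq:large}
k>b(s^2+5s+8).
\end{equation}
Since $s\ge1$, this implies $k>28\delta$ and $k>3s$. In particular
$g>2k/3$.

\begin{lem}
\label{lem:girth}
We have $\tr A^r=0$ for $1\le r\le g$.
\end{lem}

\begin{proof}
Suppose there is a closed walk of length $r$ at $x$, with $1\le r\le g$.
The number of walks of length at most $k$ that begin with this closed
walk is
\[
M(d,k-r)\ge 2^{s+1}-1>\delta .
\]
None of them is a shortest walk between its ends. Hence
\[
\sum_{y\in X}\max\{H(A)_{x,y}-1,\,0\}>\delta,
\]
which contradicts the bound on the deviation.
\end{proof}

Let $\Lambda$ be the multiset of nonzero roots of
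$\chi(t)=\det(tI-A)/(t-d)$. This polynomial is monic and has integer
coefficients. Sums and products over $\Lambda$ are taken with
multiplicity.

\begin{lem}
\label{lem:spectrum}
The multiset $\Lambda$ is nonempty and satisfies the following.
\begin{enumerate}[{\rm(S}1{\rm)}]
\item $|H(\lambda)|\le\delta$ for each $\lambda\in\Lambda$.
\item $\sum_{\lambda\in\Lambda}\lambda^r=-d^r$ for $1\le r\le g$.
\item $\prod_{\lambda\in\Lambda}|\lambda|\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the space of complex row vectors $u$ with $u\one=0$. As
$A\one=d\one$, the map $u\mapsto uA$ preserves $U$ and acts as $d$ on
the one-dimensional quotient. So its characteristic polynomial on $U$
is $\chi$. For $\lambda\in\Lambda$, take $0\ne u\in U$ with
$uA=\lambda u$. Since $uJ=0$, we have $H(\lambda)u=u(H(A)-J)$. The
$\ell^1$-norm of the right-hand side is at most $\delta\|u\|_1$, and
(S1) follows.

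Lemma~\ref{lem:girth} gives (S2), and the case $r=1$ shows that
$\Lambda$ is nonempty. The product in (S3) is the absolute value of the
lowest nonzero coefficient of $\chi$, so it is a positive integer.
\end{proof}

\section{A bilinear form on polynomials and Fej\'er kernels}
\label{sec:form}

In this section we locate $\Lambda$ relative to the unit circle, show
that the monomials are almost orthonormal for a form defined by
$\Lambda$, and prove that $\Lambda$ does not concentrate near $1$.

For a function $f$ on $\Lambda$ we write
\[
\E f=\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}f(\lambda).
\]
Since $H(1)=K>\delta$, we have $1\notin\Lambda$. Put $R=b^{1/k}$, and
for $\lambda\in\Lambda$ define
\[
v(\lambda)=\frac1{|1-\lambda|},\qquad
y(\lambda)=K\max\Bigl\{\log\frac1{|\lambda|},\,0\Bigr\}.
\]

\begin{lem}
\label{lem:location}
Every $\lambda\in\Lambda$ satisfies $|\lambda|\le R$ and
$v(\lambda)<K$. Moreover,
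\begin{equation}
\label{eq:mean y}
\E y\le\frac Kk\log b .
\end{equation}
\end{lem}

\begin{proof}
If $|\lambda|\ge1$, then (S1) gives
\[
|\lambda|^{k+1}=|1-(1-\lambda)H(\lambda)|
\le1+\delta(1+|\lambda|)\le b|\lambda| .
\]
Hence $|\lambda|\le R$. If $|1-\lambda|\le1/K$, then
$|\lambda^i-1|\le(1+1/K)^i-1$ for all $i\ge0$. Summing over
$0\le i<K$, we get
\[
|H(\lambda)-K|\le K\bigl((1+1/K)^K-2\bigr)<\tfrac34K .
\]
Then $|H(\lambda)|>K/4>\delta$, contrary to (S1). So $v(\lambda)<K$.

Finally, (S3) says that $\E\log|\lambda|\ge0$. Therefore
\[
\E y\le K\,\E\max\{\log|\lambda|,0\}\le K\log R=\frac Kk\log b .
\qedhere
\]
\end{proof}

Put $\mu_r=\E\lambda^r$ for $r\ge0$. These numbers are real, because
$\chi$ is real, and $\mu_0=1$. Let $\aprod{\cdot}{\cdot}$ be the
symmetric bilinear form on $\R[t]$ given by
\[
\aprod{t^i}{t^j}=\mu_{|i-j|}.
\]
If $\Lambda$ lies on the unit circle, this is the usual form
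$\aprod pq=\E\bigl(p(\lambda)\overline{q(\lambda)}\bigr)$. In general
it need not be positive semidefinite. For $m\ge1$ and $z\in\C$ we set
\[
W_m(z)=m+2\re\sum_{r=1}^{m-1}(m-r)z^r .
\]
Then
\begin{equation}
\label{eq:norm}
\aprod HH=K+2\sum_{r=1}^k(K-r)\mu_r=\E W_K .
\end{equation}
On the unit circle $W_m$ equals $|H_m|^2$, which is $m$ times the
Fej\'er kernel. Since $W_m$ is harmonic and $|H_m|^2$ is subharmonic,
the maximum principle gives
\begin{equation}
\label{eq:majorant}
|H_m(z)|^2\le W_m(z)\qquad(|z|\le1).
\end{equation}

\begin{lem}
\label{lem:lower}
We have $\aprod HH\ge K-b(s^2+5s+8)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:location}, $|\mu_r|\le R^r\le b$ for $r\le k$. By
(S2), for $0\le j<g$ we have the better estimate
\[
|\mu_{g-j}|=d^{-j}|\mu_g|\le2^{-j}b .
\]
As $K-g=s+1$, it follows that
\[
\sum_{r=1}^k(K-r)|\mu_r|
\le b\sum_{i=1}^s i+b\sum_{j=0}^\infty(s+1+j)2^{-j}
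=b\Bigl(\frac{s(s+1)}2+2s+4\Bigr).
\]
Substituting this in \eqref{eq:norm} proves the lemma.
\end{proof}

\begin{lem}
\label{lem:mean v}
We have
\[
\E v\le\frac{27}8\cdot\frac Kk\log(bK).
\]
\end{lem}

\begin{proof}
For $\tau>0$, let $P(\tau)$ be the proportion of $\lambda\in\Lambda$
with $v(\lambda)\ge\tau$. Put
\[
\rho=\frac1\tau+\frac{\log b}k,\qquad
m=\Bigl\lceil\frac2{3\rho}\Bigr\rceil .
\]
Since $\log b>1$, we have $m-1<2/(3\rho)<2k/3<g$. So $\mu_r<0$ for
$1\le r\le m-1$, by (S2). The points $\lambda/R$ lie in the closed unit
disc, and \eqref{eq:majorant} yields
\begin{equation}
\label{eq:bessel}
\E|H_m(\lambda/R)|^2\le m+2\sum_{r=1}^{m-1}(m-r)R^{-r}\mu_r\le m .
\end{equation}

Suppose $v(\lambda)\ge\tau$, and put $z=\lambda/R$. Then
\[
|1-z|\le\frac{|1-\lambda|}R+1-\frac1R\le\frac1\tau+\log R=\rho .
\]
As $|z|\le1$, we have $|1-z^i|\le i\rho$ for all $i\ge0$, and so
\[
|H_m(z)|\ge m-\frac{m(m-1)}2\rho\ge\frac{2m}3 .
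\]
Comparing this with \eqref{eq:bessel}, and writing $c=27/8$, we obtain
\[
P(\tau)\le\frac9{4m}\le c\rho=c\Bigl(\frac1\tau+\frac{\log b}k\Bigr).
\]
We also have $P(\tau)\le1$ for all $\tau$, and $P(\tau)=0$ for
$\tau\ge K$ by Lemma~\ref{lem:location}. Since $K>c$ and $\log c>1$,
\[
\E v=\int_0^KP(\tau)\,d\tau
\le c+c\log\frac Kc+c\,\frac Kk\log b
\le c\,\frac Kk\log(bK).
\qedhere
\]
\end{proof}

\section{A lower bound for the defect and the excess}
\label{sec:main}

Lemma~\ref{lem:lower} bounds $\aprod HH$ from below through the
expansion of $H$ in monomials. We now bound it from above through the
values of $H$ on $\Lambda$. The comparison gives our main result, in
which the degree $d$ does not appear.

\begin{thm}
\label{thm:main}
Let $d\ge2$, $k\ge1$ and $\delta\ge1$ be integers, and let $b$ and $s$
be as in \eqref{eq:bs}. Suppose there is a digraph with one of the
following properties.
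\begin{enumerate}[{\rm(}i{\rm)}]
\item Its out-degrees are at most $d$, its diameter is at most $k$, and
its order is at least $M(d,k)-\delta$.
\item Its out-degrees are at least $d$, it is $k$-geodetic, and its
order is at most $M(d,k)+\delta$.
\item It is $d$-out-regular, and its deviation is at most $\delta$.
\end{enumerate}
Then
\begin{equation}
\label{eq:main}
k\le2\delta^2(1+\log b)+\frac{27}2\,\delta\log\bigl(b(k+1)\bigr)
+b(s^2+5s+8).
\end{equation}
\end{thm}

The proof needs one more lemma. At a point of $\Lambda$ on the unit
circle we have $W_K=|H|^2\le\delta^2$. The lemma gives a substitute
that holds on all of $\Lambda$.

\begin{lem}
\label{lem:pointwise}
Every $\lambda\in\Lambda$ satisfies
\[
W_K(\lambda)\le2\delta^2\bigl(1+y(\lambda)\bigr)+4\delta\,v(\lambda).
\]
\end{lem}

\begin{proof}
Write $v=v(\lambda)$ and $y=y(\lambda)$. We have
\[
\sum_{r=0}^k(K-r)\lambda^r=\sum_{m=1}^KH_m(\lambda)
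=\frac{K-\lambda H(\lambda)}{1-\lambda}
\]
and $2\re\frac1{1-\lambda}-1=(1-|\lambda|^2)v^2$. Together with (S1),
these identities give
\begin{equation}
\label{eq:poisson}
\begin{split}
W_K(\lambda)
&=K(1-|\lambda|^2)v^2-2\re\frac{\lambda H(\lambda)}{1-\lambda}\\
&\le K(1-|\lambda|^2)v^2+2\delta|\lambda|v .
\end{split}
\end{equation}

Suppose first that $|\lambda|\ge1$. The first term is then nonpositive,
and $|\lambda|v\le v+1$ by the triangle inequality. Hence
$W_K(\lambda)\le2\delta+2\delta v$, which suffices.

Now suppose that $|\lambda|<1$. Then $|\lambda|^K=e^{-y}$, and
$K(1-|\lambda|^2)=K(1-e^{-2y/K})\le2y$. From (S1) and $e^y\ge1+y$ we
get
\[
\delta\ge|1-\lambda^K|\,v\ge(1-e^{-y})v\ge\frac{yv}{1+y}.
\]
Thus $yv\le\delta(1+y)$. Applying this inequality twice, we find
\[
yv^2\le\delta v+\delta yv\le\delta v+\delta^2(1+y).
\]
Therefore \eqref{eq:poisson} gives
$W_K(\lambda)\le2yv^2+2\delta v\le2\delta^2(1+y)+4\delta v$.
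\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume \eqref{eq:large}, since otherwise \eqref{eq:main} is
immediate. Then $\delta<k\le M(d,k-1)$. By Lemma~\ref{lem:regular},
each of (i) and (ii) implies (iii), so all the preceding lemmas apply.
Lemma~\ref{lem:lower}, \eqref{eq:norm} and Lemma~\ref{lem:pointwise}
give
\[
K-b(s^2+5s+8)\le\aprod HH=\E W_K\le2\delta^2(1+\E y)+4\delta\,\E v .
\]
By \eqref{eq:mean y} and Lemma~\ref{lem:mean v}, the right-hand side is
at most
\[
\frac Kk\Bigl(2\delta^2(1+\log b)+\frac{27}2\,\delta\log(bK)\Bigr).
\]
Multiplying by $k/K<1$, we obtain \eqref{eq:main}.
\end{proof}

\begin{cor}
\label{cor:gap}
There is an absolute constant $k_0$ such that the following holds for
all $d\ge2$ and $k\ge k_0$. A digraph with out-degrees at most $d$ and
diameter at most $k$ has fewer than
\[
M(d,k)-\sqrt{k/\log k}
\]
vertices, and a $k$-geodetic digraph with out-degrees at least $d$ has
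more than
\[
M(d,k)+\sqrt{k/\log k}
\]
vertices.
\end{cor}

\begin{proof}
Take $\delta=\lfloor\sqrt{k/\log k}\rfloor$. Then
$b\le3\sqrt{k/\log k}$, and so
\[
2\delta^2(1+\log b)\le k-\frac k{\log k}\bigl(\log\log k-2-2\log3\bigr).
\]
The other two terms on the right of \eqref{eq:main} are
$O(\sqrt k\log^2k)$. Hence \eqref{eq:main} fails for all large $k$. The
defect or excess is then at least $\delta+1>\sqrt{k/\log k}$.
\end{proof}

The next corollary answers the question on excess two
from~\cite{FMMT} for every degree and all but finitely many $k$.

\begin{cor}
\label{cor:two}
If $d\ge2$ and $k\ge288$, then no digraph has defect or excess at most
$2$.
\end{cor}

\begin{proof}
For $\delta=2$ we have $b=5$ and $s=1$, so \eqref{eq:main} implies
$k\le134.4+27\log(k+1)$. This fails at $k=288$, because
$27\log289<153$. It also fails for all larger $k$, because
$k-27\log(k+1)$ is increasing for $k\ge26$.
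\end{proof}

\begin{rem}
Two problems are left open. Our lower bound does not grow with $d$, so
it does not decide whether the least defect or excess tends to infinity
when $k\ge3$ is fixed and $d\to\infty$. Also, for fixed $d$ the best
known constructions have defect exponential in $k$
(cf.~\cite{MSsurvey}), and we do not expect $\sqrt{k/\log k}$ to be the
true order of growth.
\end{rem}

\end{document}
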